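\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\qB}{\langle B\rangle}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\os}{\bar{\sigma}}
\newcommand{\uh}{\underline{h}}
\newcommand{\oh}{\overline{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Exact Skorohod Condition for Doubly Reflected Backward SDEs Driven by $G$-Brownian Motion}
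\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Song solved the doubly reflected $G$-BSDE under an approximate Skorohod condition when the upper obstacle is a generalized $G$-It\^o process. They asked whether the exact Skorohod condition can be achieved. We prove that it can for one-dimensional non-degenerate Markovian equations with Lipschitz data, with no It\^o structure on either obstacle: a unique solution exists if and only if Mokobodzki's condition holds. In general the answer is negative, and Lipschitz continuity in time is the exact threshold. For every weaker modulus, the exact condition can fail, and so can existence. On the other hand, every solution satisfies the exact condition if the martingale property is understood for the extended conditional $G$-expectation of Hu and Peng.
\end{abstract}

\textbf{Key words}: $G$-expectation, reflected backward SDE, Skorohod condition, Mokobodzki condition

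\textbf{MSC-classification}: 60H10

\section{Introduction}

Given a Brownian motion $W$, Cvitani\'c and Karatzas \cite{CK} extended the one-obstacle theory of El Karoui et al.\ \cite{KKPPQ} to the backward stochastic differential equation (BSDE)
\[
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds-\int_t^TZ_sdW_s+(A^+_T-A^+_t)-(A^-_T-A^-_t),\qquad L\le Y\le U.
\]
The non-decreasing processes $A^\pm$ are subject to the Skorohod condition
\begin{equation}\label{sk}
\int_0^T(Y_s-L_s)dA^+_s=\int_0^T(U_s-Y_s)dA^-_s=0 .
\end{equation}
For Lipschitz generators this problem is well posed exactly under Mokobodzki's condition, which asks for a sufficiently integrable semimartingale between the obstacles.

Under Peng's $G$-expectation \cite{P}, a BSDE contains one more unknown, a non-increasing $G$-martingale $K$; see Hu, Ji, Peng and Song \cite{HJPS1,HJPS2}. Equations with one obstacle were treated by Li, Peng and Soumana Hima \cite{LPSH} and by Li and Peng \cite{LP}. For two obstacles, Li and Song \cite{LS} kept $A=A^+-A^--K$ as a single unknown and required \eqref{sk} only in the limit along an approximating sequence. They proved existence and uniqueness when $U$ is a generalized $G$-It\^o process. Li and Ning \cite{LN} allowed $U$ to differ from such a process by a non-increasing one, and Li, Luo and Zhu \cite{LLZ} treated quadratic generators under a similar hypothesis.

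These results differ from the classical theorem in two ways. The upper obstacle has to be a semimartingale of a special form, and the Skorohod condition is only approximate. Li and Song posed as open problems the existence and the uniqueness of a decomposition $A=A^+-A^--K$ satisfying \eqref{sk}; see \cite[Section 3.1]{LS}. We prove the following.

1) For Lipschitz Markovian data the classical theorem holds in full. Mokobodzki's condition is necessary and sufficient for solvability, and the solution satisfies \eqref{sk} with a $G$-martingale $K$ (Theorem \ref{main}). Neither obstacle need be a semimartingale.

2) Under the hypotheses of \cite{LS} the decomposition need not exist. Moreover, Lipschitz continuity in time cannot be replaced in 1) by any weaker modulus, either for the decomposition or for solvability (Theorem \ref{sharp}).

3) For arbitrary data, the only obstruction to the decomposition is the quasi-continuity of $K$. Every solution satisfies \eqref{sk} with a martingale $K$ for the extended conditional $G$-expectation of Hu and Peng \cite{HP}. The decomposition is not unique, but there is a least one (Theorem \ref{general}).

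The proof of 1) has two stages.

\textbf{Stage 1.} We show that the penalized value functions converge to a function $u$ with $|\partial_tu|\le C(T-t)^{-1/2}$. This uses the time rescaling familiar from American options \cite{JLL}, and needs no bound on the penalty terms.

\textbf{Stage 2.} In dimension one $G$ is invertible. We use this to define the integrand of $K$ from $\partial_tu$ rather than from $\partial^2_xu$, which need not be a function. The remainder $A+K$ turns out to be the reflecting process.

Several ideas come from earlier work. Our main counterexample rests on the singularity of transition laws discovered by Fabes and Kenig \cite{FK}; we prove the version that we need. It also uses Song's device \cite{S} of changing the volatility on short intervals. The example of non-existence is a lamination in the spirit of \cite{CFM}; Pham and Zhang \cite{PZ} had observed that the classical norm estimate fails for $G$-submartingales. In 3), the use of the Jordan decomposition follows their Doob--Meyer conjecture, and the compactness argument is akin to the construction of worst-case measures in \cite{NZ,BY}. For second order BSDEs, where the reflecting terms are defined separately under each probability, we refer to \cite{MPP,MPZ}.

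Section 2 collects the tools. Section 3 states the results and proves uniqueness and 3). Section 4 proves 1), and Section 5 contains the counterexamples.

\section{Preliminaries}

Let $B$ be the canonical process on $\Omega=C_0([0,\infty);\R)$ and $(\mathcal F_t)$ its filtration. Fix $0<\us\le\os$ and put
\[
c=\frac{\os^2+\us^2}2,\qquad \vartheta=\frac{\os^2-\us^2}2,\qquad G(a)=\frac12(\os^2a^+-\us^2a^-)=\frac c2a+\frac\vartheta2|a| .
\]
We write $\hE$ and $\hE_t$ for the $G$-expectation and its conditional version. As in \cite{LS}, the spaces $L^p_G(\Omega_t)$, $M^p_G(0,T)$, $H^p_G(0,T)$ and $S^p_G(0,T)$ are the completions of the bounded Lipschitz cylinder variables or processes under the norms whose $p$-th powers are
\[
\hE[|\zeta|^p],\qquad \hE\Big[\int_0^T|\eta_t|^pdt\Big],\qquad \hE\Big[\Big(\int_0^T|\eta_t|^2dt\Big)^{p/2}\Big],\qquad \hE\Big[\sup_{t\le T}|\eta_t|^p\Big].
\]
A $G$-martingale is a process with $K_t\in L^1_G(\Omega_t)$ and $\hE_s[K_t]=K_s$ for $s\le t$. For $\eta\in M^1_G(0,T)$, the process $\frac12\int_0^\cdot\eta\, d\qB-\int_0^\cdot G(\eta)ds$ is a non-increasing $G$-martingale.

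Let $\cP$ be the set of all probabilities $P$ with $E_P\le\hE$ on the cylinder variables, and let $\cP(s,P)=\{Q\in\cP:Q=P\text{ on }\mathcal F_s\}$. Under each $P\in\cP$, $B$ is a martingale with $\us^2dt\le d\qB_t\le\os^2dt$. ``Quasi-surely'' (q.s.) means almost surely under every $P\in\cP$. Outside $L^1_G(\Omega)$, $\hE$ stands for $\sup_{P\in\cP}E_P$.

\begin{theorem}[\cite{DHP}, {\cite[Section 2]{HP}}]\label{rep}
The sets $\cP$ and $\cP(s,P)$ are weakly compact. For $\zeta\in L^1_G(\Omega)$, the map $P\mapsto E_P[\zeta]$ is weakly continuous on $\cP$, and
\begin{equation}\label{max}
E_P\big[\hE_s[\zeta]\big]=\max_{Q\in\cP(s,P)}E_Q[\zeta].
\end{equation}
\end{theorem}

Following \cite[Section 3.1]{HP}, $L^{1*}_G(\Omega_t)$ is the set of $\zeta$ with $\hE[|\zeta|]<\infty$ which are q.s.\ decreasing limits of variables $\zeta_n\in L^1_G(\Omega_t)$. The limit $\hE_s[\zeta]:=\lim_n\hE_s[\zeta_n]$ does not depend on the sequence and is monotone in $\zeta$. We call $K$ a \emph{$G^*$-martingale} if $K_t\in L^{1*}_G(\Omega_t)$ and $\hE_s[K_t]=K_s$ for $s\le t\le T$.

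\begin{lemma}\label{crit}
A non-increasing process $K$ with $K_t\in L^{1*}_G(\Omega_t)$ is a $G^*$-martingale if and only if, for all $s\le T$ and $P\in\cP$, there is $Q\in\cP(s,P)$ such that $K_T=K_s$, $Q$-a.s.
\end{lemma}

\begin{proof}
The maxima of a decreasing sequence of continuous functions on a compact set converge to the maximum of the limit. Hence \eqref{max} extends to $L^{1*}_G(\Omega_T)$. Taking $\zeta=K_T$ gives the necessity. Conversely, $\hE_s[K_t]\le K_s$ by monotonicity, while $E_P[\hE_s[K_t]]\ge E_Q[K_t]=E_P[K_s]$ for every $P$.
\end{proof}

Let $W$ be a Brownian motion on an auxiliary space, and let $\cV$ be the set of $[\us,\os]$-valued processes which are progressively measurable for its filtration. For $v\in\cV$, let $P^v$ be the law of $B^v=\int_0^\cdot v\,dW$. By \cite{DHP}, $P^v\in\cP$ and $\hE=\sup_vE_{P^v}$ on $L^1_G(\Omega)$. We write $B^\circ$ and $P^\circ$ when $v\equiv\sqrt c$. The next lemma is a variant of an argument in \cite{S}.

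\begin{lemma}\label{song}
Let $K$ be a continuous non-increasing $G$-martingale, $S\subset[0,T]$ a finite union of closed intervals and $\eps>0$. There is $v\in\cV$, equal to $\sqrt c$ outside $S$, with $E_{P^v}[-\int_SdK]\le\eps$.
\end{lemma}

\begin{proof}
For $s<t$, $v\in\cV$ and $\zeta\in L^1_G(\Omega_t)$, we claim that
\[
E_{P^v}\big[\hE_s[\zeta]\big]\le\sup\{E_{P^{v'}}[\zeta]:\ v'\in\cV,\ v'=v\text{ outside }[s,t]\}.
\]
Both sides are continuous on $L^1_G(\Omega_t)$. So we may take $\zeta=\varphi(\zeta_1,\zeta_2)$, where $\varphi$ is bounded and Lipschitz, $\zeta_1$ is a vector of values of $B$ up to time $s$, and $\zeta_2$ is a vector of increments in $[s,t]$. Then $\hE_s[\zeta]=\hE[\varphi(x,\zeta_2)]|_{x=\zeta_1}$. Cut the range of $\zeta_1$ into small cubes. For the centre $x$ of each cube, choose a nearly optimal control for $\hE[\varphi(x,\zeta_2)]$ which depends only on the increments of $W$ after $s$. Using it on $[s,t]$ when $\zeta_1(B^v)$ lies in that cube proves the claim.

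Start from $v\equiv\sqrt c$ and apply the claim to $\zeta=K_t-K_s$ for the components $[s,t]$ of $S$, from left to right. Each modification leaves the earlier expectations unchanged.
\end{proof}

Finally, let $b,\mu,\sigma$ be bounded Lipschitz functions on $[0,T]\times\R$ with $\inf\sigma>0$, and let
\begin{equation}\label{sde}
X_t=x_0+\int_0^tb(s,X_s)ds+\int_0^t\mu(s,X_s)d\qB_s+\int_0^t\sigma(s,X_s)dB_s .
\end{equation}

\begin{theorem}[{\cite[Chapter 2]{K1}}, \cite{HWZ}]\label{krylov}
There is a constant $C$ such that $\hE[\int_0^T|\varphi(t,X_t)|dt]\le C\|\varphi\|_{L^2([0,T]\times\R)}$ for all Borel functions $\varphi$. If $\varphi$ is bounded and Borel, then $\varphi(\cdot,X)\in M^p_G(0,T)$ for all $p\ge1$.
\end{theorem}

\section{$G$-BSDE with two barriers and the exact Skorohod condition}

\subsection{Formulation and statement of the results}

The data $(\xi,f,g,L,U)$ always satisfy the following, for some $\beta>2$.
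\begin{description}
\item[(H1)] $f(\cdot,y,z),g(\cdot,y,z)\in M^\beta_G(0,T)$ for all $y,z$, and $f,g$ are uniformly Lipschitz in $(y,z)$.
\item[(H2)] $L,U\in S^\beta_G(0,T)$, $L\le U$, $\xi\in L^\beta_G(\Omega_T)$ and $L_T\le\xi\le U_T$.
\end{description}
Fix $2\le\alpha<\beta$. We consider triples with $Y,A\in S^\alpha_G(0,T)$, $Z\in H^\alpha_G(0,T)$, $A_0=0$, $L\le Y\le U$ and
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds+\int_t^Tg(s,Y_s,Z_s)d\qB_s-\int_t^TZ_sdB_s+A_T-A_t .
\end{equation}
The monotone processes in the following definitions are adapted, right-continuous and null at $0$. A \emph{Skorohod decomposition} is an identity $A=A^+-A^--K$ in which $A^+$, $A^-$ and $-K$ are non-decreasing, $\hE[(A^+_T+A^-_T-K_T)^\alpha]<\infty$, and \eqref{sk} holds q.s. We compare three minimality conditions, of which the first two are taken from \cite{LS}.
\begin{description}
\item[(SC)] $A$ has a Skorohod decomposition in which $K$ is a $G$-martingale.
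\item[(ASC)] There are non-decreasing processes $A^{n,\pm}$ and non-increasing $G$-martingales $K^n$ such that $\sup_n\hE[(A^{n,+}_T+A^{n,-}_T-K^n_T)^\alpha]<\infty$ and $\hE[\Delta_n^\alpha]+\hE[J_n^{\alpha/2}]\to0$, where
\[
\Delta_n=\sup_{t\le T}|A_t-A^{n,+}_t+A^{n,-}_t+K^n_t|,\qquad J_n=\int_0^T(Y-L)dA^{n,+}+\int_0^T(U-Y)dA^{n,-}.
\]
\item[(SC$^*$)] $A$ has a Skorohod decomposition in which $K$ is a $G^*$-martingale.
\end{description}
We speak of (SC)-, (ASC)- and (SC$^*$)-solutions. Constant sequences show that (SC) implies (ASC). The main theorem of \cite{LS} states that there is a unique (ASC)-solution under the further assumption
\begin{description}
\item[(H3)] $f(\cdot,y,z),g(\cdot,y,z)\in S^\beta_G(0,T)$, and $U=U_0+\int_0^\cdot b^Uds+\int_0^\cdot\sigma^UdB+K^U$ with $b^U,\sigma^U,K^U\in S^\beta_G(0,T)$ and $K^U$ a non-increasing $G$-martingale.
\end{description}

We say that \emph{Mokobodzki's condition} holds if $L\le I\le U$ for some process $I=I_0+\int_0^\cdot\sigma^IdB+V$, where $\sigma^I\in H^\alpha_G(0,T)$ and $V$ is continuous and adapted, with $V_0=0$ and $\hE[\mathrm{Var}_0^T(V)^\alpha]<\infty$. Our Markovian assumption is the following. It implies (H1) and (H2) for every $\beta$.
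\begin{description}
\item[(M)] With $X$ as in \eqref{sde}, $\xi=\phi(X_T)$, $L_t=\uh(t,X_t)$, $U_t=\oh(t,X_t)$, and the generators are $f(t,X_t,y,z)$ and $g(t,X_t,y,z)$. The functions $\phi,\uh,\oh,f,g$ are Lipschitz in all variables, and $\phi$, $\uh$, $\oh$, $f(\cdot,\cdot,0,0)$, $g(\cdot,\cdot,0,0)$ are bounded. Also $\uh\le\oh$ and $\uh(T,\cdot)\le\phi\le\oh(T,\cdot)$.
\end{description}

\begin{theorem}\label{main}
Under (M), the following are equivalent:
\begin{description}
\item[(i)] Mokobodzki's condition holds;
\item[(ii)] there is an (SC)-solution;
\item[(iii)] there is an (ASC)-solution;
\item[(iv)] there is an (SC$^*$)-solution.
\end{description}
The solution is then unique and $Z$ is bounded. In (SC) one can take $K=\frac12\int_0^\cdot\Gamma d\qB-\int_0^\cdot G(\Gamma)ds$ with $\Gamma\in M^1_G(0,T)$ and $|\Gamma_t|\le C(T-t)^{-1/2}$.
\end{theorem}

\begin{remark}
Condition (i) holds whenever $\inf(\oh-\uh)>0$, as one sees by mollifying $(\uh+\oh)/2$. Thus $L=h(B)$ and $U=h(B)+1$ are allowed for every bounded Lipschitz function $h$. Under $P^\circ$ these are semimartingales only if $h$ is a difference of convex functions \cite{CJPS}, so in general they are not covered by \cite{LS,LN,LLZ}.
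\end{remark}

For a continuous process $A$ of finite variation, let $dA=(dA)^+-(dA)^-$ be the pathwise Jordan decomposition.

\begin{theorem}\label{general}
Under (H1) and (H2) there is at most one (SC$^*$)-solution. Every (ASC)-solution is an (SC$^*$)-solution, with
\begin{equation}\label{canon}
dA^+=\one_{\{Y=L\}}(dA)^+,\qquad dA^-=(dA)^-,\qquad dK=-\one_{\{Y>L\}}(dA)^+ .
\end{equation}
This decomposition is the least one: for any Skorohod decomposition $(\bar A^+,\bar A^-,\bar K)$, the measure $d(K-\bar K)$ is non-negative and is carried by $\{Y=L\}\cup\{Y=U\}$. In particular, under (H1)--(H3) there is exactly one (SC$^*$)-solution.
\end{theorem}

\begin{remark}
The proof of \eqref{canon} does not use the generators, so it also applies to the solutions constructed in \cite{LN,LLZ}. If $\us<\os$, the decomposition in (SC) need not be unique. For $\xi=f=g=U=0$ and $L=-1$ we have $Y=A=0$, and we may take $A^+=0$ and $A^-_t=-K_t=a(\os^2t-\qB_t)$ with any $a\ge0$.
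\end{remark}

The last theorem shows that (SC$^*$) cannot be replaced by (SC) in Theorem \ref{general}, and that the time regularity in Theorem \ref{main} is optimal. Let $\varpi$ be an increasing concave function on $[0,1]$ with $\varpi(0)=0$ and $\varpi(r)/r\to\infty$ as $r\downarrow0$. Let $\mathcal C_\varpi$ be the set of bounded functions on $[0,1]\times\R$ such that $|h(t,x)-h(s,y)|\le C(\varpi(|t-s|)+|x-y|)$ for some $C$.

\begin{theorem}\label{sharp}
Let $\us<\os$, $T=1$ and $f=g=0$, and let $\varpi$ be any function as above.
\begin{description}
\item[(a)] The data $U_t=\qB_t-ct$, $\xi=U_1\wedge0$, $L=-\vartheta-1$ satisfy (H1)--(H3) and admit no (SC)-solution.
\item[(b)] For some $h\in\mathcal C_\varpi$, the data $\xi=0$, $L_t=h(t,B_t)$, $U=2$ satisfy (H1)--(H3) and admit no (SC)-solution.
\item[(c)] For some $h\in\mathcal C_\varpi$, the data $U_t=h(t,B_t)$, $\xi=U_1$, $L=\inf h-1$ satisfy (H1), (H2) and Mokobodzki's condition, and admit no solution in any of the three senses.
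\end{description}
\end{theorem}

We do not characterize the path-dependent data for which (SC) holds, and we make no claim about Theorem \ref{main} in higher dimensions.

\subsection{Comparison and the least decomposition}

\begin{proposition}\label{comp}
Let $(Y^i,Z^i,A^i)$ be (SC$^*$)-solutions with data $(\xi^i,f,g,L^i,U^i)$, $i=1,2$. If $\xi^1\le\xi^2$, $L^1\le L^2$ and $U^1\le U^2$, then $Y^1\le Y^2$.
\end{proposition}

\begin{proof}
Fix $s$ and $P\in\cP$. By Lemma \ref{crit}, choose $Q\in\cP(s,P)$ under which $K^1$ is constant on $[s,T]$. Put $\hat Y=Y^1-Y^2$. On $\{\hat Y>0\}$ we have $Y^1>L^1$ and $Y^2<U^2$. Hence, $Q$-a.s., $dA^1\le0\le dA^2$ on $\{\hat Y>0\}\cap(s,T]$. It\^o's formula, the Lipschitz condition and $d\qB\ge\us^2dt$ give
\[
E_Q[|\hat Y^+_t|^2]\le C\int_t^TE_Q[|\hat Y^+_r|^2]dr,\qquad s\le t\le T.
\]
By Gronwall's lemma $\hat Y_s\le0$ under $Q$, and therefore under $P$.
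\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Proposition \ref{comp}, $Y$ is unique. Its martingale part under each $P$ determines $Z$, and then \eqref{bsde} determines $A$.

Assume (ASC). Fatou's lemma under each $P$ gives $\hE[\mathrm{Var}_0^T(A)^\alpha]<\infty$, so \eqref{canon} makes sense. For $t<t'$ consider the following elements of $L^1_G(\Omega_{t'})$:
\[
\zeta^L_{t,t'}=\Big(1\wedge\min_{[t,t']}(Y-L)\Big)(A_{t'}-A_t)^+,\qquad \zeta^U_{t,t'}=\Big(1\wedge\min_{[t,t']}(U-Y)\Big)(A_{t'}-A_t)^- .
\]
Since $(A_{t'}-A_t)^-\le A^{n,-}_{t'}-A^{n,-}_t+2\Delta_n$, we have $\zeta^U_{t,t'}\le J_n+2\Delta_n$. Thus $\zeta^U_{t,t'}=0$ q.s., simultaneously for all rational $t<t'$. So $(dA)^-$ is carried by $\{Y=U\}$, and \eqref{canon} is a Skorohod decomposition.

Next, with $t_i=it2^{-k}$,
\begin{equation}\label{dyadic}
\sum_{i<2^k}\Big(1\wedge k\min_{[t_i,t_{i+1}]}(Y-L)\Big)(A_{t_{i+1}}-A_{t_i})^+\ \uparrow\ -K_t\qquad\text{as }k\to\infty .
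\end{equation}
Indeed, the sums increase with $k$ and are at most $-K_t$. The measures $\sum_i(A_{t_{i+1}}-A_{t_i})^+\delta_{t_i}$ converge weakly to $(dA)^+$ on $[0,t]$, so the limit is at least $\int_0^t(1\wedge j(Y-L))(dA)^+$ for every $j$. This proves \eqref{dyadic}, and hence $K_t\in L^{1*}_G(\Omega_t)$.

Fix $s$ and $P$, and choose $Q_n\in\cP(s,P)$ with $K^n_T=K^n_s$, $Q_n$-a.s. Along a subsequence, $Q_n$ converges to some $Q\in\cP(s,P)$. For $s\le t<t'$ we have $\zeta^L_{t,t'}\le J_n+2\Delta_n$, $Q_n$-a.s. By Theorem \ref{rep},
\[
E_Q[\zeta^L_{t,t'}]=\lim_nE_{Q_n}[\zeta^L_{t,t'}]=0 .
\]
So, $Q$-a.s., $(dA)^+$ does not charge $\{Y>L\}\cap[s,T]$, which means that $K_T=K_s$. By Lemma \ref{crit}, $K$ is a $G^*$-martingale.

Finally, any Skorohod decomposition satisfies $-d\bar K=dA+d\bar A^-$ on $\{Y>L\}$. As $-d\bar K\ge0$, we get $-d\bar K\ge(dA)^+$ on this set, with equality on $\{L<Y<U\}$.
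\end{proof}

\section{Proof of the main result}

Throughout this section (M) holds.

\subsection{Estimates for the penalized equations}

For a constant $M$ to be chosen, replace $z$ by $(-M)\vee z\wedge M$ in $f$ and $g$, keeping the same notation. In this subsection, constants $C$ depend neither on $n$ nor on $M$, and constants $C_M$ do not depend on $n$. Put
\begin{align*}
\pi_n(t,x,y)&=n(y-\uh(t,x))^--n(y-\oh(t,x))^+,\\
F[u]&=G\big(\sigma^2u_{xx}+2\mu u_x+2g(t,x,u,\sigma u_x)\big)+bu_x+f(t,x,u,\sigma u_x).
\end{align*}
Let $X^{t,x}$ solve \eqref{sde} started from $(t,x)$, and consider the $G$-BSDE with terminal value $\phi(X^{t,x}_T)$ and generators $f+\pi_n$ and $g$. By the Feynman--Kac formula of \cite[Section 4]{HJPS2}, its first component is $u^n(s,X^{t,x}_s)$, where $u^n$ is a continuous viscosity solution of
\[
u^n_t+F[u^n]+\pi_n(t,x,u^n)=0,\qquad u^n(T,\cdot)=\phi .
\]

\begin{lemma}\label{reg}
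The functions $u^n$ converge uniformly to a function $u$ with $\uh\le u\le\oh$ and
\begin{equation}\label{lip}
|u(t,x)-u(t',x')|\le C|x-x'|+C_M|\sqrt{T-t}-\sqrt{T-t'}| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eps=n^{-1/2}$. Mollification gives a smooth $h^\eps$ with $|h^\eps-\uh|\le C\eps$, $|h^\eps_t|+|h^\eps_x|\le C$ and $|h^\eps_{xx}|\le C/\eps$. For a large constant $C_1$ and all large $n$, the function $w=h^\eps-C_1\eps$ lies below $\uh$ and satisfies
\[
w_t+F[w]+\pi_n(t,x,w)\ge(C_1-C)/\eps-CC_1\eps\ge0 .
\]
It\^o's formula and the comparison theorem for $G$-BSDEs \cite{HJPS2} give $u^n\ge w$. Arguing in the same way from above, we obtain
\begin{equation}\label{barrier}
\uh-C_2n^{-1/2}\le u^n\le\oh+C_2n^{-1/2}.
\end{equation}

Let $\tau=T-t>0$. The process $\tau^{-1/2}(B_{t+\tau r}-B_t)$, $r\ge 0$, is a $G$-Brownian motion. Therefore $u^n(t,x)=\cY_0$, where $(\cX,\cY,\mathcal Z,\mathcal K)$ solves the following system on $[0,1]$, all coefficients being evaluated at time $t+\tau r$. The forward equation starts from $x$ and has coefficients $\tau b$, $\tau\mu$, $\sqrt\tau\sigma$. The backward equation has terminal value $\phi(\cX_1)$, penalty $\tau\pi_n$, and generators
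\[
\tau f(t+\tau r,\cX_r,y,z/\sqrt\tau),\qquad \tau g(t+\tau r,\cX_r,y,z/\sqrt\tau).
\]
These generators are $C$-Lipschitz in $(\cX_r,y,z)$. Because of the truncation, they are Lipschitz in $\sqrt\tau$ with constant $C_M(1+|y|)$. By \eqref{barrier}, $\cY$ is bounded.

Denote by primes the objects attached to $(t',x',n')$, and by hats the differences. Put $d=|\sqrt\tau-\sqrt{\tau'}|$. The usual estimate for forward equations gives $\hE[\sup_r|\hat\cX_r|^2]\le C(|x-x'|^2+d^2)$. With $\kappa$ a Lipschitz constant of $\phi,\uh,\oh$, set
\[
R_r=\kappa(|\hat\cX_r|+|t-t'|)+C_2(n^{-1/2}+n'^{-1/2}),\qquad \theta=\inf\{r:\hat\cY_r\le R_r\}\le1 .
\]
Before $\theta$, \eqref{barrier} shows that $\cY$ is above its lower obstacle and $\cY'$ is below its upper obstacle. So the penalty in $\cY$ is non-positive and the penalty in $\cY'$ is non-negative. Choose $Q\in\cP$ with $\mathcal K=0$, $Q$-a.s., and apply It\^o's formula to $e^{ar}|\hat\cY^+_r|^2$ on $[0,\theta]$, with $a$ large. The penalties and $\mathcal K'$ contribute with the favourable sign, and we get
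\[
|\hat\cY_0^+|^2\le CE_Q\Big[R_\theta^2+\int_0^1|\hat\cX_r|^2dr\Big]+C_Md^2 .
\]
By symmetry,
\[
|u^n(t,x)-u^{n'}(t',x')|\le C(|x-x'|+n^{-1/2}+n'^{-1/2})+C_Md .
\]
This extends to $t=T$ or $t'=T$ by continuity, and the lemma follows.
\end{proof}

We now fix $M>C\sup\sigma$, with $C$ as in \eqref{lip}. Then $|\sigma u_x|<M$, so the truncation has no effect on $u$. On compact subsets of $\{u<\oh\}$ the upper penalty vanishes for large $n$, and similarly for the lower one on $\{u>\uh\}$. By the stability of viscosity solutions, for $0<t<T$,
\begin{equation}\label{visc}
u_t+F[u]\le0\ \text{ on }\{u<\oh\},\qquad u_t+F[u]\ge0\ \text{ on }\{u>\uh\}
\end{equation}
in the viscosity sense.

\subsection{Construction of the $G$-martingale}

Let $u_t$ and $u_x$ be the partial derivatives where they exist, and $0$ elsewhere. With $f$ and $g$ evaluated at $(t,x,u,\sigma u_x)$, define
\[
\Gamma=G^{-1}(-u_t-bu_x-f),\qquad \gamma=\sigma^{-2}(\Gamma-2\mu u_x-2g).
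\]
These functions are Borel, and $|\Gamma|+|\gamma|\le C(T-t)^{-1/2}$ by \eqref{lip}. Set
\[
Y_t=u(t,X_t),\qquad Z_t=(\sigma u_x)(t,X_t),\qquad K_t=\frac12\int_0^t\Gamma(s,X_s)d\qB_s-\int_0^tG(\Gamma(s,X_s))ds ,
\]
and define $A$ by \eqref{bsde} and $A_0=0$. Since $u$ is bounded and uniformly continuous, $Y\in S^\alpha_G(0,T)$. Theorem \ref{krylov} gives $Z\in H^\alpha_G(0,T)$ and $A\in S^\alpha_G(0,T)$. After a truncation near $T$, it also gives $\Gamma(\cdot,X)\in M^1_G(0,T)$. Thus $K$ is a bounded non-increasing $G$-martingale.

\begin{lemma}\label{mono}
Quasi-surely, $\tilde A=A+K$ is non-decreasing on every interval on which $Y<U$, and non-increasing on every interval on which $Y>L$.
\end{lemma}

\begin{proof}
We first show that, in the sense of distributions,
\begin{equation}\label{dist}
u_{xx}\le\gamma\ \text{ on }\{u<\oh\},\qquad u_{xx}\ge\gamma\ \text{ on }\{u>\uh\}.
\end{equation}
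Take an open rectangle with compact closure in $\{u<\oh,\ 0<t<T\}$. On it $u$ is Lipschitz, so test functions touching $u$ from below have bounded first derivatives at the contact point. By \eqref{visc}, their second derivative in $x$ there is at most some constant $C_3>0$.

It follows that $w=u-C_3x^2$ is concave in $x$. Otherwise there are $t_0$ and an affine function $\lambda(x)$ such that the minimum of $w(t_0,\cdot)-\lambda$ over some interval is smaller than both endpoint values. For large $N$, the function $w-\lambda+N(t-t_0)^2$ then has an interior local minimum. This yields a test function for $u$ with second derivative $2C_3$, a contradiction.

A function which is convex in $x$ and monotone in $t$ has a parabolic second order expansion almost everywhere \cite[Appendix 2]{K2}. Applying this to $-w-Ct$, we get for almost every $(t,x)$ in the rectangle
\[
u(t+s,x+y)=u(t,x)+u_ts+u_xy+\tfrac12qy^2+o(|s|+y^2).
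\]
At such a point, \eqref{visc} reads $G(\sigma^2q+2\mu u_x+2g)\le G(\Gamma)$, that is, $q\le\gamma$. For almost every $t$, the function $q(t,\cdot)$ is the density of the absolutely continuous part of the measure $u_{xx}(t,\cdot)$, whose singular part is non-positive. This proves the first half of \eqref{dist}. The second is proved in the same way.

Let a superscript $\eps$ denote mollification in $(t,x)$, by averaging over $(t,t+\eps)\times(x-\eps,x+\eps)$. Put
\[
\tilde A^\eps_t=\frac12\int_0^t\big[\sigma^2(\gamma^\eps-u^\eps_{xx})\big](s,X_s)d\qB_s,\qquad t<T-\eps .
\]
It\^o's formula gives
\[
du^\eps(t,X_t)=(u^\eps_t+bu^\eps_x)dt+(\mu u^\eps_x+\tfrac12\sigma^2\gamma^\eps)d\qB_t+\sigma u^\eps_xdB_t-d\tilde A^\eps_t .
\]
As $\eps\to0$, the three integrands converge almost everywhere to $-f-G(\Gamma)$, $\frac12\Gamma-g$ and $\sigma u_x$, and they stay bounded away from $t=T$. By Theorem \ref{krylov}, $\tilde A^\eps\to\tilde A$ locally uniformly on $[0,T)$, in probability under each $P$. If $Y<U$ on a compact interval of $(0,T)$, then \eqref{dist} shows that $\tilde A^\eps$ is non-decreasing there for small $\eps$. We pass to the limit along an almost surely convergent subsequence and use the continuity of $\tilde A$. The case $Y>L$ is symmetric.
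\end{proof}

\subsection{The variation of the reflecting process}

\begin{lemma}\label{var}
If Mokobodzki's condition holds, then $\hE[\mathrm{Var}_0^T(\tilde A)^\alpha]<\infty$.
\end{lemma}

\begin{proof}
Fix $P\in\cP$ and put $D=Y-I$. Then $D=N-\tilde A$, where
\[
N=D_0-\int_0^\cdot f\,ds-\int_0^\cdot g\,d\qB+K-V+\int_0^\cdot(Z-\sigma^I)dB
\]
is a continuous semimartingale. By Lemma \ref{mono}, $-\tilde A$ is non-decreasing on the intervals where $D>0$, and non-increasing on those where $D<0$.

Take a convex $C^2$ function $\varphi_\eps$ which vanishes on $(-\infty,\eps]$ and has slope $1$ on $[2\eps,\infty)$. Consider the successive stochastic intervals which start when $D\ge\eps$ and end when $D$ returns to $\eps/2$. There are finitely many, and $D$ is a semimartingale on each. Outside them, $\varphi_\eps(D)$ and $\varphi'_\eps(D)$ vanish. It\^o's formula therefore shows that $\varphi_\eps(D)-\int_0^\cdot\varphi_\eps'(D)dN$ is non-decreasing. Letting $\eps\to0$, and treating $-D$ alike, we find that
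\[
\Lambda^1=D^+-D_0^+-\int_0^\cdot\one_{\{D>0\}}dN,\qquad \Lambda^2=D^--D_0^-+\int_0^\cdot\one_{\{D<0\}}dN
\]
are non-decreasing. By the Burkholder--Davis--Gundy inequality, their terminal values are bounded in $L^\alpha(P)$, uniformly in $P$. Moreover,
\[
\tilde A=\int_0^\cdot\one_{\{D=0\}}dN-\Lambda^1+\Lambda^2 .
\]
It remains to show that the martingale part of this semimartingale vanishes. Equivalently, the semimartingale $\Xi=Y-\int_0^\cdot ZdB$ must have zero bracket.

Fix $T'<T$. For $t\le T'$ and small $\eps$,
\begin{align*}
\Xi_{t+\eps}-\Xi_t={}&O(\eps)+\big[u(t,X_{t+\eps})-u(t,X_t)-u_x(t,X_t)(X_{t+\eps}-X_t)\big]\\
&+\int_t^{t+\eps}\big(u_x(t,X_t)-u_x(s,X_s)\big)\sigma(s,X_s)dB_s .
\end{align*}
The square bracket is $X_{t+\eps}-X_t$ times a bounded factor. This factor tends to $0$, $dt\otimes P$-a.e., by Rademacher's theorem and Theorem \ref{krylov}. Since $E_P[|X_{t+\eps}-X_t|^4]\le C\eps^2$, the square bracket is $o(\sqrt\eps)$ in $L^2(dt\otimes P)$. So is the last term, by It\^o's isometry and the continuity of translations in $L^2$. Hence $\eps^{-1}\int_0^{T'}(\Xi_{t+\eps}-\Xi_t)^2dt\to0$ in $L^1(P)$. For a continuous semimartingale this expression converges in probability to $\langle\Xi\rangle_{T'}$; see \cite{RV}. Thus $\langle\Xi\rangle=0$.
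\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Assume (i). By Lemma \ref{var}, $\tilde A$ has a Jordan decomposition $\tilde A=A^+-A^-$ with the required moments. By Lemma \ref{mono}, $dA^+$ is carried by $\{Y=L\}$ and $dA^-$ by $\{Y=U\}$. Since $A=A^+-A^--K$, this proves (ii), together with the assertions on $Z$ and $K$. We have already seen that (ii) implies (iii). Theorem \ref{general} shows that (iii) implies (iv), and gives uniqueness. Finally, (iv) implies (i) with $I=Y$.
\end{proof}

\section{Counterexamples}

In this section $\vartheta>0$, $T=1$ and $f=g=0$.

\subsection{An It\^o upper obstacle}

The first example exploits the discontinuity at $\qB_t=ct$ which also appears in \cite[Example 4.11]{HWZ}.

\medskip
\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Since $U_t=\vartheta t+(\qB_t-\os^2t)$, (H3) holds. Put $Y=U\wedge0$, $Z=0$ and $A=-Y$. The measure $dA=-\one_{\{U<0\}}dU$ is carried by $\{Y=U\}$, so \eqref{canon} is a Skorohod decomposition. By \eqref{dyadic}, $K_t\in L^{1*}_G(\Omega_t)$. Lemma \ref{crit}, applied to $\qB_t-\os^2t$, gives $Q\in\cP(s,P)$ under which $U$ increases after time $s$. Under $Q$, $K$ is constant after $s$. Hence $(Y,Z,A)$ is the unique (SC$^*$)-solution.

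Now take any Skorohod decomposition of $A$. As $Y>L$, we have $A^+=0$. Let $P_n$ correspond to the constant control $v^2=c+\vartheta/n$. Under $P_n$ we have $Y=0<U$ on $(0,1]$, so $K_1=0$. Let $P_n'$ correspond to the control which alternates between $\us$ and $\os$ on intervals of length $1/(2n)$, starting with $\us$. Under $P_n'$ we have $U\le0$ and $-K_1\ge\int_0^1(dA)^+=\vartheta/2$. Both sequences converge weakly to $P^\circ$. By Theorem \ref{rep}, $K_1\notin L^1_G(\Omega_1)$.
\end{proof}

\subsection{Steering $B$ on a Cantor set of times}

Choose negative powers of two $\ell_n$, $n\ge1$, such that
\[
\ell_{n+1}\le\ell_n/2,\qquad \ell_n\le16^{-n},\qquad 2^n\ell_n\le\varpi(\ell_n).
\]
Let $S_0=[0,1]$. The \emph{$n$-blocks} are the closed dyadic intervals of length $\ell_n$ contained in $S_{n-1}$. Let $S_n$ be the union of their closed right halves, and $H_n$ the union of their open left halves. Then $|S_n|=|H_n|=2^{-n}$. The probabilities $m_n(dt)=2^n\one_{S_n}(t)dt$ converge weakly to a non-atomic probability $m$ on $\bigcap_nS_n$, which gives mass $p_n=2^{n-1}\ell_n$ to each $n$-block.

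An interval of length $r\in[\ell_{n+1},\ell_n)$ meets at most $3r/\ell_{n+1}$ of the $(n+1)$-blocks, so its mass is at most $3\cdot2^nr$. Since $\varpi(r)/r$ is non-increasing,
\begin{equation}\label{mmod}
m([s,t])\le C\varpi(t-s).
\end{equation}

Let $\cV_n$ be the set of $v\in\cV$ which equal $\sqrt c$ outside $S_n$. These sets decrease with $n$, and
\begin{equation}\label{close}
E\Big[\sup_t|B^v_t-B^\circ_t|^2\Big]\le4\os^22^{-n},\qquad v\in\cV_n .
\end{equation}
Put $\nu^v(dx)=\int P^v(B_t\in dx)\,m(dt)$, and define $\nu^\circ$ in the same way.

\begin{lemma}\label{steer}
There is $\delta=\delta(\us,\os)>0$ with the following property. For every $n$ and $\eps>0$, there are $n'>n$, a control $v\in\cV_n$ equal to $\sqrt c$ on $S_{n'}$, and an open set $O\subset\R$ such that $\nu^v(O)\ge\delta$ and $\nu^\circ(\overline O)\le\eps$.
\end{lemma}

\begin{proof}
Write $\varphi_j(x)=\cos(x/\sqrt{\ell_j})$. Let $J$ be a set of $N$ integers larger than $n$, to be chosen, and let $n'=\max J$. Define $v$ by the feedback
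\[
v_t^2=c-\vartheta\sum_{i\in J}\one_{H_i}(t)\varphi_i(B^v_t).
\]
The sets $H_i$, $i\in J$, are disjoint subsets of $S_n\setminus S_{n'}$. The resulting equation for $B^v$ is Lipschitz in the state, so $v$ is well defined and has the required form.

By It\^o's formula, $y(t)=E[\varphi_j(B^v_t)^2]$ satisfies $y(0)=1$ and $y'\ge(\us^2-2\os^2y)/\ell_j$. Hence $y\ge y_*:=\us^2/(2\os^2)$. It\^o's formula also gives
\[
E[\varphi_j(B^v_t)]=e^{-ct/(2\ell_j)}+\vartheta\sum_{i\in J}\int_0^t\frac{e^{-c(t-s)/(2\ell_j)}}{2\ell_j}\one_{H_i}(s)E[(\varphi_i\varphi_j)(B^v_s)]ds .
\]
Therefore, for $j\in J$,
\[
\int\varphi_jd\nu^v\ge\vartheta y_*R_{jj}-\vartheta\sum_{i\in J\setminus\{j\}}R_{ij},\qquad R_{ij}=\int m(dt)\int_0^t\frac{e^{-c(t-s)/(2\ell_j)}}{2\ell_j}\one_{H_i}(s)ds .
\]
Since $m$ is carried by the right halves of the $j$-blocks, $R_{jj}\ge e^{-c/2}/4$. Put $\delta=\vartheta y_*e^{-c/2}/16$.

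For fixed $j$, $R_{ij}\le2^{-i}/(2\ell_j)\to0$ as $i\to\infty$. For fixed $i$, the inner integral is at most $c^{-1}\exp(-c\,\mathrm{dist}(t,H_i)/(2\ell_j))$, and $m(\overline{H_i})=0$. So $R_{ij}\to0$ as $j\to\infty$. Since $\nu^\circ$ has a density, also $\int\varphi_i\varphi_jd\nu^\circ\to0$ as $j\to\infty$. Choosing the elements of $J$ one after another, we can thus arrange that
\[
\vartheta R_{ij}\le2\delta/N,\qquad \Big|\int\varphi_i\varphi_jd\nu^\circ\Big|\le1/N\qquad\text{for all distinct }i,j\in J.
\]
Then $\Phi=N^{-1}\sum_{j\in J}\varphi_j$ satisfies $\Phi\le1$, $\int\Phi\,d\nu^v\ge2\delta$ and $\int\Phi^2d\nu^\circ\le2/N$. For $O=\{\Phi>\delta\}$ we get $\nu^v(O)\ge\delta$ and $\nu^\circ(\overline O)\le2/(N\delta^2)$. It suffices to take $N$ large.
\end{proof}

An \emph{$n$-cell} is an interval $[(4i-2)\sqrt{\ell_n},(4i+2)\sqrt{\ell_n}]$ with $i\in\mathbb Z$. Let $\mathcal T_n$ be the set of left endpoints of the $n$-blocks.

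\begin{lemma}\label{select}
Let $0<\eps<\delta/2$. There are integers $0=N_0<n_1\le N_1<n_2\le N_2<\cdots$, pairwise disjoint sets $E_k$, each a finite union of $n_k$-cells, and controls $v_k\in\cV_{N_{k-1}}$ equal to $\sqrt c$ on $S_{n_k-1}$, such that
\begin{align}
&\sum_{s\in\mathcal T_{n_k}}p_{n_k}P^{v_k}(B_s\in E_k)\ge\delta/2,\label{hit}\\
&\int P^v(B_t\in E_k)\,(m+m_{n_k-1})(dt)\le\eps2^{-k}\qquad\text{for all }v\in\cV_{N_k}.\label{miss}
\end{align}
\end{lemma}

\begin{proof}
Suppose that the first $k-1$ steps are done. Lemma \ref{steer} gives $n'$, $v_k\in\cV_{N_{k-1}}$ and $O$ with $\nu^{v_k}(O)\ge\delta$ and $\nu^\circ(\overline O)\le\eps2^{-k-2}$. By \eqref{miss} for the earlier steps, the open set $O'=O\setminus\bigcup_{j<k}E_j$ has $\nu^{v_k}$-mass larger than $\delta/2$. So does some bounded open set $O''$ with closure in $O'$.

For large $n$, the union $E$ of the $n$-cells which meet $O''$ lies in $O'$. The measures $\sum_{s\in\mathcal T_n}p_n\delta_s$ and $m_{n-1}$ converge weakly to $m$. The function $t\mapsto P^{v_k}(B_t\in O'')$ is lower semicontinuous, and $t\mapsto P^\circ(B_t\in\overline O)$ is upper semicontinuous. Hence we can fix $n=n_k>n'$ and $E_k=E$ so that \eqref{hit} holds, and so that \eqref{miss} holds strictly for $v\equiv\sqrt c$.

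By \eqref{close}, for $v\in\cV_N$ and $r>0$,
\[
P^v(B_t\in E_k)\le P^\circ(\mathrm{dist}(B_t,E_k)\le r)+4\os^22^{-N}r^{-2}.
\]
As $E_k$ is closed, \eqref{miss} follows by taking first $r$ small and then $N=N_k$ large.
\end{proof}

\subsection{A lower obstacle without decomposition}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
We use Lemma \ref{select} with a small $\eps$, to be fixed at the end.

\textbf{Step 1: the obstacle.} Let $\chi$ be the convolution of $\one_{[-\pi/2,\pi/2]}\cos$ with a smooth probability density supported in $[-\frac14,\frac14]$. Then $\chi$ is supported in $(-2,2)$, $0\le\chi\le1$ and $\chi''+\chi\ge0$. On $[-1,1]$ we have $\chi''+\chi=0$ and $\chi\ge\frac14$. Put $l_k=\ell_{n_k}$ and
\[
\chi_k(x)=\sum_i\chi(x/\sqrt{l_k}-4i),
\]
where $i$ runs over the indices of the cells of $E_k$. On each $n_k$-block $[s,s+l_k]$ let
\[
\rho_k(t)=e^{\os^2(t-s-l_k)/(2l_k)}\min\big\{4p_{n_k}(t-s)/l_k,\ m([t,s+l_k])\big\},
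\]
and let $\rho_k=0$ outside $S_{n_k-1}$. This function is continuous, $0\le\rho_k\le p_{n_k}$, and
\begin{equation}\label{drho}
d\rho_k=\frac{\os^2}{2l_k}\rho_k\,dt+a_k(t)dt-e_k(t)m(dt).
\end{equation}
Here $0\le e_k\le1$, $0\le a_k\le2^{n_k+1}$, and $a_k$ vanishes outside the first quarters of the $n_k$-blocks. On the second quarters, $\rho_k\ge e^{-\os^2/2}p_{n_k}$. Define
\[
u^k(t,x)=m([t,1])-\sum_{j\le k}\rho_j(t)\chi_j(x),\qquad u=\lim_ku^k .
\]
Since $|\rho_j\chi_j|+|\rho_j\chi_j'|\le C2^{-n_j}$, both $u^k$ and $u^k_x$ converge uniformly. The supports of the $\chi_j$ are disjoint, so $0\le u\le1$. Also $u(1,\cdot)=0$. For $s<t$, by \eqref{mmod},
\[
|\rho_j(t)-\rho_j(s)|\le C2^{n_j}\min(t-s,l_j)+m([s,t])\le C\varpi(t-s).
\]
Hence $u\in\mathcal C_\varpi$.

Let $D_k$ be the set of $(t,x)$ such that $t$ is in the open second quarter of an $n_k$-block and $x$ is in the open middle half of a cell of $E_k$. Let $D=\bigcup_kD_k$ and
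\[
h=u-\mathrm{dist}(\cdot,\R^2\setminus D).
\]
Then $h\in\mathcal C_\varpi$ and $\{u>h\}=D$. The data in (b) satisfy (H1)--(H3).

\textbf{Step 2: the solution.} Put $Y_t=u(t,B_t)$, $Z_t=u_x(t,B_t)$ and $A=Y_0-Y+\int_0^\cdot ZdB$. Define $A^k$ in the same way from $u^k$. Then $A^k\to A$ in $S^\alpha_G(0,1)$. It\^o's formula and \eqref{drho} give $A^k=A^{k,+}-K^k$, where, with $\chi_j$ evaluated at $B_t$,
\begin{equation}\label{Ak}
\begin{split}
dA^{k,+}&=\Big(1-\sum_{j\le k}e_j\chi_j\Big)m(dt)+\sum_{j\le k}\Big(a_j\chi_j\,dt+\frac{\rho_j}2\Big(\chi_j''+\frac{\chi_j}{l_j}\Big)d\qB\Big),\\
-dK^k&=\sum_{j\le k}\frac{\rho_j\chi_j}{2l_j}\big(\os^2dt-d\qB\big).
\end{split}
\end{equation}
Thus $A^{k,+}$ is non-decreasing and $K^k$ is a non-increasing $G$-martingale. The measure $m$ does not charge the second quarter of any block. Hence $dA^{k,+}$ vanishes on $\{(t,B_t)\in D\}=\{Y>L\}$. The variables $A^{k,+}_1-K^k_1=A^k_1$ are bounded in $L^\alpha_G(\Omega_1)$. So $(Y,Z,A)$ is an (ASC)-solution, and it is the only one by Theorem \ref{general}.

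Suppose that it satisfies (SC), with $G$-martingale $K$. Since $Y<U$, we have $A^-=0$. Therefore
\begin{equation}\label{squeeze}
0\le-dK\le dA,\qquad -dK=dA\ \text{ on }\{(t,B_t)\in D\}.
\end{equation}
In particular, $K$ is continuous. We estimate $E_{P^\circ}[-K_1]$ in two ways.

\textbf{Step 3: a lower bound.} On the open set of times $\{(t,B_t)\in D_k\}$, the measures $dA^j$ agree for all $j\ge k$, and so they agree with $dA$. Under $P^{v_k}$, the process $B$ moves as a Brownian motion of variance $c$ during each $n_k$-block. By \eqref{Ak} and \eqref{squeeze},
\[
-dK\ge\frac{\vartheta e^{-\os^2/2}p_{n_k}}{8l_k}\one_{D_k}(t,B_t)\,dt,\qquad P^{v_k}\text{-a.s.}
\]
Let $s\in\mathcal T_{n_k}$ and let $t$ be in the second quarter of $[s,s+l_k]$. On $\{B_s\in E_k\}$, the conditional probability that $(t,B_t)\in D_k$ is bounded below by a positive constant which, by scaling, depends only on $c$. Summing over the blocks and using \eqref{hit}, we obtain $E_{P^{v_k}}[-K_1]\ge c_0$, where $c_0>0$ depends only on $\us$ and $\os$. By \eqref{close}, $P^{v_k}\to P^\circ$ weakly. Theorem \ref{rep} gives
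\[
E_{P^\circ}[-K_1]\ge c_0 .
\]

\textbf{Step 4: an upper bound.} By Lemma \ref{song}, there is $v_k'\in\cV_{N_k}$ with $E_{P^{v'_k}}[-\int_{S_{N_k}}dK]\le1/k$. Outside $S_{N_k}$, the measure $m$ vanishes, and so do all $\rho_j$ with $j>k$. Since $\rho_j/l_j\le2^{n_j-1}\one_{S_{n_j-1}}$, formulas \eqref{Ak} and \eqref{squeeze} give, outside $S_{N_k}$,
\[
-dK\le dA=dA^k\le C_0\sum_{j\le k}\one_{E_j}(B_t)\,m_{n_j-1}(dt),
\]
where $C_0$ depends only on $\chi$ and $\os$. By \eqref{miss}, $E_{P^{v_k'}}[-K_1]\le1/k+C_0\eps$. Again $P^{v_k'}\to P^\circ$, so
\[
E_{P^\circ}[-K_1]\le C_0\eps .
\]
For $\eps<\min(\delta/2,c_0/C_0)$ this contradicts Step 3.
\end{proof}

\subsection{An upper obstacle without solution}

\begin{proof}[Proof of Theorem \ref{sharp}(c)]
Let $\mathcal U$ be the set of smooth functions $u$ on $[0,1]\times\R$ which are $2\pi$-periodic in $x$ and satisfy $s_u:=u_t+G(u_{xx})>0$. Put $R=[\frac12,1]\times[0,2\pi]$ and $\Lambda(u)=\iint_Rs_u$.

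\textbf{Step 1: increasing $\Lambda$.} Let $u\in\mathcal U$. Choose a smooth $\varphi$, $2\pi$-periodic in $x$, with $s_u/4\le\varphi\le s_u/2$. Let $\eta\ge0$ be smooth and $1$-periodic, with mean $1$ and support in $[0,\eps]+\mathbb Z$. Put $\Theta(t)=\int_0^t(\eta(r)-1)dr$ and, for integers $N$,
\[
w^N(t,x)=\varphi(t,x)\Big(\frac{\Theta(Nt)}N-\frac{2\eta(Nt)\cos(Nx)}{\os^2N^2}\Big).
\]
Then $w^N$ and $w^N_x$ are $O(1/N)$, and
\[
w^N_t=\varphi\,(\eta(Nt)-1)+O(1/N),\qquad w^N_{xx}=2\os^{-2}\varphi\,\eta(Nt)\cos(Nx)+O(1/N).
\]
As $G$ is $\os^2/2$-Lipschitz, $s_{u+w^N}\ge s_u-\varphi-O(1/N)$. So $u+w^N\in\mathcal U$ for large $N$. Now use $G(a)=\frac c2a+\frac\vartheta2|a|$ and $|q+r|-|q|\ge|r|-2|q|\one_{\{r\ne0\}}$. Averaging over the fast variables gives
\[
\liminf_N\Lambda(u+w^N)-\Lambda(u)\ge\frac{2\vartheta}{\pi\os^2}\iint_R\varphi-\vartheta\eps\iint_R|u_{xx}| .
\]
For small $\eps$ and all large $N$, we thus have $\Lambda(u+w^N)\ge(1+\vartheta/(7\os^2))\Lambda(u)$. Moreover,
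\[
|w^N(t,x)-w^N(s,x)|\le C\min(|t-s|,1/N)\le\frac{C}{N\varpi(1/N)}\,\varpi(|t-s|),
\]
with $C$ independent of $N$, and $N\varpi(1/N)\to\infty$.

\textbf{Step 2: the obstacle.} For bounded continuous $u$, let
\[
\mathcal N(u)=\sum_{v\in\{\us,\os\}}\ \sup\ \sum_iE_{P^v}\Big[\big|E_{P^v}[u(t_{i+1},B_{t_{i+1}})-u(t_i,B_{t_i})\,|\,\mathcal F_{t_i}]\big|\Big],
\]
the supremum being over partitions of $[0,1]$. This functional is lower semicontinuous for uniform convergence. For $u\in\mathcal U$, fine partitions give
\[
\mathcal N(u)\ge\sum_{v\in\{\us,\os\}}E_{P^v}\Big[\int_0^1|u_t+\tfrac12v^2u_{xx}|(t,B_t)dt\Big]\ge c_1\Lambda(u)
\]
with $c_1>0$, because the two Gaussian densities are bounded below on $R$.

Start from $u_0(t,x)=t$ and iterate Step 1. We obtain $u_k\in\mathcal U$ with $\mathcal N(u_k)\to\infty$. At each step we take $N$ so large that $u_{k+1}-u_k$ is $2^{-k}$-Lipschitz in $x$ and has modulus $2^{-k}\varpi$ in $t$. We also make these increments so small that $u_k$ converges uniformly to a function $h$ with $\mathcal N(h)\ge\mathcal N(u_k)-1$ for all $k$. Then $h\in\mathcal C_\varpi$ and $\mathcal N(h)=\infty$. Mokobodzki's condition holds with the constant process $I=L$.

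\textbf{Step 3: non-existence.} By Theorem \ref{general}, it suffices to exclude an (SC$^*$)-solution $(Y,Z,A)$. Put $Y^k_t=u_k(t,B_t)-\|h-u_k\|_\infty$, so that $L\le Y^k\le U$ for large $k$. By It\^o's formula, $Y^k$ is the first component of an (SC)-solution with terminal value $Y^k_1$ and obstacles $L$ and $Y^k$. Indeed, one takes $A^+=0$ and $dA^-=s_{u_k}(t,B_t)dt$. Proposition \ref{comp} gives $Y\ge Y^k$, and hence $Y=U$. But then \eqref{bsde} yields $\mathcal N(h)\le2\hE[\mathrm{Var}_0^1(A)]<\infty$, a contradiction.
\end{proof}

\end{document}
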